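\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\fX}{\mathbf{X}}
\newcommand{\fY}{\mathbf{Y}}
\newcommand{\fZ}{\mathbf{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Ccom}{\mathbb{C}_{\mathrm{com}}}
\newcommand{\Chbc}{\mathbb{C}_{\mathrm{hbc}}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
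\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{String Commitment Over Gaussian and Other Continuous-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
String commitment is studied for memoryless channels with continuous inputs, where the parties may also converse freely over a noiseless link. For the Gaussian channel, it is shown that the number of messages grows as $n^{nR}$ and that the capacity in this scale is exactly $1/4$. Only the lower bound was known. For errors that vanish subexponentially, the linear term of the message length is determined as well. For every memoryless channel of finite Minkowski dimension, the capacity is shown to be half the exponent that governs approximation of the output distributions by mixtures. In particular, under a peak constraint it is $1/4$ for fading and Poisson channels, $1/3$ for Laplace noise, and $1$ for exponential noise.
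\end{abstract}

\begin{IEEEkeywords}
Commitment capacity, Gaussian channel, deterministic identification, super-exponential growth, interactive protocols, polytope approximation.
\end{IEEEkeywords}

\section{Introduction}
Many network services involve parties that do not trust each other. Sealed-bid auctions, coin tossing \cite{Blum}, zero-knowledge proofs and secure computation all rely on \emph{commitment}. Here a sender, Alice, deposits a message with a receiver, Bob, and opens it later. Bob should learn nothing before the opening, and Alice should be unable to change her mind after the deposit. Noiseless communication cannot provide both guarantees against computationally unbounded parties, but a noisy channel can \cite{Crepeau,DKS}.

Winter, Nascimento and Imai \cite{WNI} found the commitment capacity of discrete memoryless channels (DMCs), for which the number of messages is exponential in the block length $n$. For the Gaussian channel, Nascimento, Barros, Skludarek and Imai \cite{NBSI} proved in 2008 that the capacity in the exponential scale is infinite. The true growth of the number of messages was left undetermined. Hayashi \cite{Hayashi} treated general alphabets, with the honest sender confined to a fixed finite constellation.

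A similar phenomenon occurs in identification \cite{AD}, where the receiver only tests whether one particular message was sent. Salariseddigh, Pereg, Boche and Deppe \cite{SPBD} discovered that deterministic identification (DI) codes for Gaussian channels have size $n^{nR}$. Their idea is that a distance test tells two inputs apart once their distance exceeds the order $n^{1/4}$, which is far below the noise radius. Comparing the volume of a ball of this radius with that of the input ball gives $R=1/4$. Colomer, Deppe, Boche and Winter related the DI capacity to the Minkowski dimension of the set of output distributions \cite{CDBWdim}, and showed with multilayer codes that the Gaussian DI capacity is in fact $1/2$ \cite{CDBWgauss}. Very recently, they used DI codes to commit over the Gaussian channel at rate $1/4$ in the scale $n^{nR}$, and at rate $1/2$ if the parties are honest but curious \cite{CDBWcom}. To our knowledge, no upper bound was available. It was thus unknown whether $1/4$ can be improved, as it was for DI, and even whether $n^{nR}$ is the right scale.

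In this paper, we settle the problem. The commitment capacity of the Gaussian channel in the scale $n^{nR}$ is $1/4$, for arbitrary interactive protocols, and it is $1/2$ for honest but curious parties. When the errors are $e^{-\kappa}$ with $1\ll\kappa\ll n$, we find the optimal message length up to $o(n)$. We then determine the capacity of every memoryless channel of finite Minkowski dimension. For a finite output alphabet, it is governed by the number of vertices that a polytope needs in order to approximate the convex hull of the output distributions.

The geometry behind the Gaussian result is as follows. Suppose that Alice adds her own Gaussian noise of variance $\zeta$. This moves her input by about $\sqrt{n\zeta}$ in a random direction, whereas the output law moves by a divergence of order only $n\zeta^2$. She therefore escapes detection up to a displacement of order $n^{1/4}$, and can later claim a typical point of the surrounding ball as her input. The radius of \cite{SPBD}, which can be beaten when the sender transmits only codewords, is thus the true resolution when the sender may cheat. For general channels we keep the volume comparison and replace the balls by caps of the convex hull.

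\section{Definitions and Related Work}
This section describes the Gaussian model and the protocols. General channels are taken up in Section~\ref{sec:general}.

\subsection{Notation}
Logarithms are natural. Bold letters are sequences of length $n$, $\norm{\cdot}$ is the Euclidean norm, and $[\![N]\!]=\{1,\dots,N\}$. A channel $W$ maps an input $x\in\cX$ to a law $W_x$ on $\cY$, with expectation $\E_x$, and $W_{\fx}=\bigotimes_i W_{x_i}$. For a finitely supported measure $\nu$ on $\cX$, we put $W_\nu=\sum_x\nu(x)W_x$ and $\E_\nu=\sum_x\nu(x)\E_x$. All spaces are standard Borel. The Hellinger distance is defined by $h(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. It is related to the total variation distance by $h^2/2\le d_{TV}\le h$.

\subsection{Gaussian Channel}
The channel $\sG$ is given by $\fY=\fx+\fZ$, where the noise is i.i.d.\ $\mathcal N(0,1)$. An honest sender obeys $\norm{\fx}^2\le nA$, so $A>0$ is the signal-to-noise ratio. A dishonest sender is called \emph{power-limited} if the same constraint applies to her, and \emph{unlimited} otherwise. We treat both models together by setting
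\begin{equation}
\omega=\begin{cases}1/(2A)&\text{power-limited},\\0&\text{unlimited},\end{cases}\qquad \theta=1+\omega .
\end{equation}
In either case, $2\omega^2A=\omega$.

\subsection{Commitment Protocols}
\begin{definition}\label{def:protocol}
Alice holds a message $m\in[\![N]\!]$, and the parties have independent private randomness $R_A$ and $R_B$. In the \emph{commit phase}, Alice uses the channel $n$ times. Before, between and after these uses, the parties may exchange any finite number of noiseless bits, which form the transcript $T$. Each action is a measurable function of what its author holds at that time. Bob's view is $B=(R_B,\fY,T)$. In the \emph{reveal phase}, Alice sends an opening $(m,o)$ computed from $(m,R_A,T)$. Bob accepts or rejects as a function of $(m,o,B)$.

This is an $(N,n,\lambda)$ protocol if the following hold.
\begin{itemize}
\item \emph{Soundness.} If both parties are honest, then for every $m$ Bob rejects with probability at most $\lambda$.
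\item \emph{Concealment.} If Alice is honest, then for every strategy of Bob, the laws of his view under any two messages are within $\lambda$ in total variation.
\item \emph{Binding.} If Bob is honest, then for every strategy of Alice that ends with two openings, the probability that they name different messages and Bob would accept both is at most $\lambda$. The openings and their messages may depend on everything she has seen.
\end{itemize}
Let $N^*(n,\lambda)$ be the supremum of such $N$. The commitment capacity in the scale $n^{nR}$ is
\begin{equation}
\Ccom=\inf_{\lambda>0}\liminf_{n\to\infty}\frac{\log N^*(n,\lambda)}{n\log n}.
\end{equation}
The honest-but-curious capacity $\Chbc$ is defined in the same way, with security required only against parties who follow the commit phase.
\end{definition}

\subsection{Related Work}
The following is known in the exponential scale.
\begin{theorem}[see \cite{WNI,NBSI}]
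For a DMC in which no $W_x$ is a mixture of the others, the largest achievable value of $\frac1n\log N$ is $\max_{P_X}H(X|Y)$. For $\sG$, every finite value is achievable.
\end{theorem}
An input that is a mixture of others is useless, because Alice can simulate it. Our converse bounds exploit an approximate version of this observation of \cite{WNI}. The closest earlier result is the following.
\begin{theorem}[see \cite{CDBWcom}]\label{th:known}
For the power-constrained Gaussian channel, $\Ccom(\sG)\ge\frac14$ and $\Chbc(\sG)\ge\frac12$.
\end{theorem}
We use only the second of these inequalities.

\section{Main Results -- The Gaussian Channel}
We first state a lemma, valid for any channel, that turns identification tests into a commitment protocol.

\begin{lemma}\label{lem:hash}
Let $0<\lambda<1$ and let $\cC$ be a finite set. For each $c\in\cC$, let $\fu_c$ be an input allowed to an honest sender, and let $\cD_c\subset\cY^n$. Suppose that $\rho\ge1/|\cC|$ and $\Gamma$ satisfy the following.
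\begin{enumerate}
\item[(a)] $W_{\fu_c}(\cD_c)\ge1-\lambda$ for all $c$.
\item[(b)] For each input $\fx$ allowed to a dishonest sender, the list $\mathcal L(\fx)=\{c:W_{\fx}(\cD_c)>\lambda/4\}$ has at most $\rho|\cC|$ elements.
\item[(c)] There are a measure $Q$ of mass at most $\Gamma$ and measures $W'_c$ of mass at least $1-\lambda/4$ such that $W'_c\le W_{\fu_c}$ and $W'_c\le Q$ for all $c$.
\end{enumerate}
Then, with $\ell=\lceil\log_2(8|\cC|/\lambda)\rceil$,
\begin{equation}
N^*(n,\lambda)\ge\frac{\lambda^3}{48\,\ell^2\rho\,\Gamma}.
\end{equation}
\end{lemma}
Appendix~\ref{app:hash} contains the proof. Its ingredients are known: hash challenges \cite{DKS}, applied in two rounds as in \cite{CDN,BJMY}, and privacy amplification \cite{BBCM}.

Our theorem for the Gaussian channel follows.
\begin{theorem}\label{th:gauss}
Consider $\sG$ with either a power-limited or an unlimited dishonest sender.
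\begin{enumerate}
\item For every fixed $0<\lambda<\frac14$, we have $\log N^*(n,\lambda)=\frac14n\log n+O(n)$. Hence,
\begin{equation}
\Ccom(\sG)=\tfrac14 .
\end{equation}
\item If $\kappa=\kappa_n\to\infty$ and $\kappa=o(n)$, then
\begin{equation}\label{eq:second}
\log N^*(n,e^{-\kappa})=\frac n4\log\frac{\theta n}{16\kappa}+\frac n2\log\frac{A}{1+A}+o(n).
\end{equation}
\item $\Chbc(\sG)=\frac12$.
\end{enumerate}
\end{theorem}
Section~\ref{sec:ach} proves the lower bounds in parts 1 and 2. The lower bound in part 3 is Theorem~\ref{th:known}. Section~\ref{sec:conv} proves all three upper bounds.

\begin{remark}
By \eqref{eq:second}, enforcing the power constraint on a cheater is worth $\frac14\log(1+\frac1{2A})$ nats per channel use. Doubling the security parameter $\kappa$ costs a quarter of a bit per channel use.
\end{remark}

\subsection{Lower Bound (Achievability Proof)}\label{sec:ach}
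Let $\lambda=e^{-\kappa}$, where $\kappa$ is either fixed or as in part 2. Put $\kappa'=\kappa+\log8$, and let $n$ be large. We use the following tail bounds \cite[Lem.~8.1]{Birge}. For $\mathbf a\in\mathbb R^n$, $\xi=\norm{\mathbf a}^2$ and $k>0$,
\begin{align}
\Pr\left(\norm{\mathbf a+\fZ}^2\ge n+\xi+2\sqrt{(n+2\xi)k}+2k\right)&\le e^{-k},\label{eq:up}\\
\Pr\left(\norm{\mathbf a+\fZ}^2\le n+\xi-2\sqrt{(n+2\xi)k}\right)&\le e^{-k}.\label{eq:low}
\end{align}

\subsubsection*{Codebook construction}
The density of a packing by disjoint balls, as used in \cite{SPBD}, would cost a term linear in $n$. We retain the whole volume ratio by taking a fine grid and leaving the thinning to Lemma~\ref{lem:hash}. With $r_1=\sqrt{nA}$, let
\begin{equation}
\cC=\{\fu\in n^{-1}\mathbb Z^n:\ r_1-1\le\norm{\fu}\le r_1\},
\end{equation}
so that $\log|\cC|=O(n\log n)$. Each grid cube lies within distance $\frac14$ of its center. Hence the cubes centered in $\cC$ cover the shell $r_1-\frac34\le\norm{\fx}\le r_1-\frac14$, which holds at least half the volume of the ball of radius $r_1-\frac14$. The cubes centered in a ball of radius $r$ lie in a ball of radius $r+\frac14$. Therefore, the fraction of $\cC$ in any ball of radius $r$ is at most
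\begin{equation}\label{eq:rho}
\rho=2\left(\frac{r+1/4}{r_1-1/4}\right)^n .
\end{equation}
In particular, $\rho\ge1/|\cC|$.

\subsubsection*{Encoding}
Alice sends a uniformly random $\fu\in\cC$, and the parties continue as in Lemma~\ref{lem:hash}.

\subsubsection*{Decoding}
Let $\tau=2\sqrt{\theta n\kappa'}+2\kappa'$. To check a claimed codeword $\fu$, Bob uses the distance test
\begin{equation}
\cD_{\fu}=\{\fy:\ \norm{\fy-\theta\fu}^2\le n+\xi_0+\tau\},\qquad \xi_0=\omega^2\norm{\fu}^2 .
\end{equation}
Note that $n+2\xi_0\le\theta n$.

\subsubsection*{Error Analysis}
If $\fu$ is sent, then $\fY-\theta\fu=\fZ-\omega\fu$. Condition (a) follows from \eqref{eq:up}.

For (b), suppose that $\fx=\fu+\fd$ is sent. Then $\fY-\theta\fu=\fd-\omega\fu+\fZ$. Write $\norm{\fd-\omega\fu}^2=\xi_0+\Xi$. We claim that
\begin{equation}
\Xi=\norm{\fd}^2-2\omega\langle\fu,\fd\rangle\ge\theta\norm{\fd}^2-2\omega r_1 .
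\end{equation}
For $\omega=0$ this is an equality. For a power-limited sender it follows from $2\langle\fu,\fd\rangle+\norm{\fd}^2\le r_1^2-\norm{\fu}^2\le2r_1$. Define $r$ by
\begin{equation}
\theta r^2=2\omega r_1+\frac{2\tau}{1-2\sqrt{\kappa'/n}} .
\end{equation}
If $\norm{\fd}>r$, then $\Xi(1-2\sqrt{\kappa'/n})\ge2\tau$. Since $\sqrt{\theta n+2\Xi}\le\sqrt{\theta n}+\Xi/\sqrt n$, we get
\begin{equation}
\Xi-2\sqrt{(\theta n+2\Xi)\kappa'}\ge2\tau-2\sqrt{\theta n\kappa'}\ge\tau .
\end{equation}
Now \eqref{eq:low} gives $W_{\fx}(\cD_{\fu})\le\lambda/8$. Thus $\mathcal L(\fx)$ lies in the ball of radius $r$ about $\fx$, and (b) holds with $\rho$ as in \eqref{eq:rho}.

For (c), let $W'_{\fu}$ be the restriction of $W_{\fu}$ to the outputs with
\begin{equation}
\norm{\fy-\fu}^2\ge n(1-\epsilon_n)\quad\text{and}\quad\norm{\fy}^2\le n(1+A)(1+\epsilon_n).
\end{equation}
By \eqref{eq:up}, \eqref{eq:low} and $\kappa'=o(n)$, there is a sequence $\epsilon_n\to0$ for which each inequality fails with probability at most $\lambda/8$. Let $Q$ have the constant density $(2\pi)^{-n/2}e^{-n(1-\epsilon_n)/2}$ on the ball defined by the second inequality. A ball of radius $\sqrt{nv}$ has volume at most $(2\pi ev)^{n/2}$. So (c) holds with $\log\Gamma=\frac n2\log(1+A)+n\epsilon_n$.

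Since $r\to\infty$, Lemma~\ref{lem:hash} yields
\begin{equation}
\log N^*(n,\lambda)\ge\frac n2\log\frac{n}{r^2}+\frac n2\log\frac A{1+A}-o(n).
\end{equation}
For fixed $\kappa$ we have $r=\Theta(n^{1/4})$. For $\kappa\to\infty$ we have $r^2=(4+o(1))\sqrt{n\kappa/\theta}$. This proves the lower bounds in parts 1 and 2. \qed

\subsection{Upper Bound (Converse Proof)}\label{sec:conv}
We start from a lemma that holds for any channel. It is a one-shot form of the principle that the channel input and the transcript must nearly determine the message \cite{WNI}; see also \cite{TW}. Attacks by added noise are familiar from unfair channels \cite{DKS,CDN,BJMY}, where a cheater can lower the channel noise to compensate. Here she cannot, so we must bound how well Bob detects her.

Fix an $(N,n,\lambda)$ protocol. Let the message $M$ be uniform, put $S=(M,R_A)$, and let $P$ be the law of an honest run. Given a probability kernel $K$ from $\cX$ to $\cX$ and an auxiliary channel $\bar W$, define a law $\bar P$ by the following experiment.

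The parties follow the protocol, except that each intended input $U_i$ is replaced by $X_i\sim K(\cdot|U_i)$, and Bob receives $Y_i\sim\bar W_{X_i}$. Alice then uses fresh randomness to draw $S'=(M',R_A')$ from the conditional law of $S$ given $(\fX,T)$. She prepares the honest openings for $(S,T)$ and for $(S',T)$. Define
\begin{align}
\cE_1&=\{\text{Bob rejects the first opening}\},\\
\cE_2&=\{M'\ne M\text{ and Bob accepts both openings}\}.
\end{align}
Let $\bar K(\cdot|u,y)$ be the conditional law of $X$ given $Y=y$, when $X\sim K(\cdot|u)$ and $Y\sim\bar W_X$. For a probability kernel $q$ with $\bar K(\cdot|u,y)\ll q(\cdot|y)$, put
\begin{equation}
\imath=\sum_{i=1}^n\log\frac{d\bar K(\cdot|U_i,Y_i)}{dq(\cdot|Y_i)}(X_i).
\end{equation}

\begin{lemma}\label{lem:conv}
Let $\gamma\in\mathbb R$ and $\eta>0$, and suppose that $N\ge e^\gamma/\eta^2$. Then there is an event $\cE_3$, determined by $(M,B)$, such that $P(\cE_3)\le\lambda+\eta$ and
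\begin{equation}\label{eq:oneshot}
2\bar P(\cE_1)+\bar P(\cE_2)+\bar P(\cE_3)+\bar P(\imath>\gamma)\ge1-\eta .
\end{equation}
\end{lemma}
\begin{proof}
Fix a transcript $t$. Let $I_A(s,t)$ and $I_B(r_B,\fy,t)$ indicate that the messages of Alice and Bob in $t$, respectively, are those prescribed by the protocol. On the event $T=t$, the law of $(S,\fX,R_B,\fY)$ under $\bar P$ is
\begin{equation}
\Big[P_S(ds)\,I_A(s,t)\prod_iK(dx_i|u_i(s,t))\Big]\Big[P_{R_B}(dr_B)\,I_B(r_B,\fy,t)\prod_i\bar W_{x_i}(dy_i)\Big].
\end{equation}
This product form has two consequences.
\begin{enumerate}
\item[(i)] $S$ and $B$ are independent given $(\fX,T)$.
\item[(ii)] Given $(S,B)$, the $X_i$ are independent with laws $\bar K(\cdot|U_i,Y_i)$.
\end{enumerate}
By (i), $(S',B)$ has the same law as $(S,B)$. The second opening is therefore also rejected with probability $\bar P(\cE_1)$, and
\begin{equation}\label{eq:differ}
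\bar P(M'\ne M)\le2\bar P(\cE_1)+\bar P(\cE_2).
\end{equation}

Let $\varphi(m|\fx,t)$ be the probability that $M'=m$ given $(\fX,T)=(\fx,t)$. From his view, Bob can compute the distribution
\begin{equation}
\bar\varphi(m|B)=\int\varphi(m|\fx,T)\prod_iq(dx_i|Y_i)
\end{equation}
and the set $\mathcal M(B)=\{m:\bar\varphi(m|B)\ge\eta e^{-\gamma}\}$. This set has at most $e^\gamma/\eta\le\eta N$ elements. Let $\cE_3=\{M\in\mathcal M(B)\}$. By concealment, replacing the honest law of $B$ given $M=m$ by its law given $M=1$ changes probabilities by at most $\lambda$. Hence $P(\cE_3)\le\lambda+\eta$.

By (ii), $\bar P(M'=M,\ \imath\le\gamma\mid S,B)\le e^\gamma\bar\varphi(M|B)$, which is at most $\eta$ outside $\cE_3$. Thus $\bar P(M'=M)\le\bar P(\cE_3)+\bar P(\imath>\gamma)+\eta$. Adding \eqref{eq:differ} completes the proof.
\end{proof}

We return to $\sG$. Fix $0<\epsilon<1$, and let $k=k_n=o(n)$ be bounded away from zero. Set
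\begin{equation}
\zeta=2(1-\epsilon)\sqrt{\frac{k}{\theta n}},\qquad b=(2+\epsilon)\omega\zeta ,
\end{equation}
so that $\zeta\to0$ and $n\zeta\to\infty$. With independent standard normal variables $Z_i$ and $Z_i'$, define $K$ and $\bar W$ by
\begin{equation}\label{eq:attack}
X_i=(1-b)U_i+\sqrt{2\zeta}\,Z_i,\qquad Y_i=(1+\omega\zeta)X_i+\sqrt{1-\zeta}\,Z'_i .
\end{equation}
Let $P^{\mathrm{att}}$ be the law obtained when Alice acts as under $\bar P$, with the same resampling rule, over the true channel. The choice \eqref{eq:attack} places $\bar P$ about halfway between $P$ and $P^{\mathrm{att}}$. Below, ``w.h.p.'' means with $\bar P$-probability tending to one, uniformly over protocols.

\subsubsection*{Power of the attack}
The sum $\sum_iU_iZ_i$ is a martingale with variance at most $nA$. Since $\sqrt{n\zeta}=o(n\zeta)$, Chebyshev's inequality gives, w.h.p.,
\begin{equation}
\norm{\fX}^2\le(1-b)^2nA+2n\zeta+o(n\zeta).
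\end{equation}
In both models, $\norm{\fX}^2\le nA+o(n)$ holds w.h.p.\ and in expectation. In the power-limited model $2bA=(2+\epsilon)\zeta$, so the event $\mathcal A=\{\norm{\fX}^2\le nA\}$ holds w.h.p. A sender who switches to zeros just before exceeding the budget is admissible, and she agrees with our attack on $\mathcal A$. In the unlimited model, let $\mathcal A$ be the sure event. In both cases, binding gives
\begin{equation}\label{eq:bind}
P^{\mathrm{att}}(\cE_2\cap\mathcal A)\le\lambda .
\end{equation}

\subsubsection*{Change of measure}
Under $\bar P$, we can write $Y_i=aV_i+\sqrt v\,\tilde Z_i$ in two ways, with $\tilde Z_i$ standard normal and independent of $V_i$ and the past:
\begin{align}
V_i&=U_i,& a&=1-(1+\epsilon)\omega\zeta+O(\zeta^2),& v&=1+\zeta+O(\zeta^2);\label{eq:first}\\
V_i&=X_i,& a&=1+\omega\zeta,& v&=1-\zeta .\label{eq:secondrep}
\end{align}
In both cases, the log-likelihood ratio against $Y_i\sim\mathcal N(V_i,1)$ is
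\begin{equation}
\Phi=\frac n2(v-1-\log v)+\frac{(a-1)^2}2\norm{\mathbf V}^2+\sum_i\Big[\frac{v-1}2(\tilde Z_i^2-1)+(a-1)\sqrt v\,V_i\tilde Z_i\Big].
\end{equation}
For \eqref{eq:first}, $e^\Phi$ is the density of the law of $(S,B)$ under $\bar P$ with respect to its law under $P$. For \eqref{eq:secondrep}, $e^\Phi=d\bar P/dP^{\mathrm{att}}$. The first two terms of $\Phi$ add up, w.h.p., to at most
\begin{equation}
(1+o(1))\,n\zeta^2\Big[\frac14+\frac{(1+\epsilon)^2\omega^2A}2\Big]\le(1+o(1))\frac{(1+\epsilon)^2\theta n\zeta^2}4=(1+o(1))(1-\epsilon^2)^2k .
\end{equation}
The remaining sum is a martingale with variance $\frac n2(v-1)^2+(a-1)^2v\,\E\norm{\mathbf V}^2$. By the same calculation, this is at most $2k$ for large $n$. Hence, for $z>0$,
\begin{equation}
\bar P\big(\Phi>(1-\epsilon^2)k+z\big)\le2k/z^2+o(1).
\end{equation}
We apply \eqref{eq:first} to $\cE_1$ and $\cE_3$, which are determined by $(S,B)$, and we apply \eqref{eq:secondrep} and \eqref{eq:bind} to $\cE_2$. Whenever the hypothesis of Lemma~\ref{lem:conv} holds, this gives
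\begin{equation}\label{eq:transfer}
\bar P(\cE_j)\le e^{(1-\epsilon^2)k+z}(\lambda+\eta)+\frac{2k}{z^2}+o(1),\qquad j=1,2,3 .
\end{equation}

\subsubsection*{Bound on $\imath$}
The law $\bar K(\cdot|u,y)$ is Gaussian with variance
\begin{equation}
v_1=\Big(\frac1{2\zeta}+\frac{(1+\omega\zeta)^2}{1-\zeta}\Big)^{-1}=(2+o(1))\zeta .
\end{equation}
Let $\alpha=A/(1+A)$ and $q(\cdot|y)=\mathcal N(\alpha y,\alpha)$. Then
\begin{equation}
\imath=\frac n2\log\frac{\alpha}{v_1}-\frac{\chi^2}2+\frac{\norm{\fX-\alpha\fY}^2}{2\alpha},
\end{equation}
where, by (ii), $\chi^2$ is a chi-square variable with $n$ degrees of freedom. We have $\fX-\alpha\fY=(1-\alpha+o(1))\fX-(\alpha+o(1))\fZ'$, and $\sum_iX_iZ_i'$ is a martingale with variance $O(n)$. So, w.h.p.,
\begin{equation}
\norm{\fX-\alpha\fY}^2\le n\big[(1-\alpha)^2A+\alpha^2\big]+o(n)=\alpha n+o(n).
\end{equation}
It follows that $\bar P(\imath>\gamma)\to0$ for
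\begin{equation}\label{eq:gamma}
\gamma=\frac n2\log\frac\alpha{2\zeta}+\epsilon n .
\end{equation}

\subsubsection*{Choice of parameters}
For part 2, take $k=\kappa$, $\eta=\lambda=e^{-\kappa}$ and $z=\epsilon^2\kappa/2$. The right side of \eqref{eq:transfer} tends to zero, which is incompatible with \eqref{eq:oneshot}. Hence, for large $n$,
\begin{equation}
\log N<\gamma+2\kappa=\frac n4\log\frac{\theta n}{16\kappa}+\frac n2\log\frac{\alpha}{1-\epsilon}+\epsilon n+o(n).
\end{equation}
As $\epsilon$ is arbitrary, \eqref{eq:second} follows.

For part 1, take $\epsilon=\frac12$, $\eta=k$ and $z=k^{1/4}$, where the constant $k>0$ satisfies
\begin{equation}
4\big[e^{k+k^{1/4}}(\lambda+k)+2\sqrt k\big]<1-k .
\end{equation}
Such a $k$ exists because $\lambda<\frac14$. Again \eqref{eq:oneshot} fails for large $n$, so $\log N\le\gamma+O(1)=\frac14n\log n+O(n)$.

For part 3, fix $\lambda<\frac14$ and a small constant $k=\eta$. Replace \eqref{eq:attack} by $X_i=U_i+\sqrt{2\zeta}\,Z_i$ and $Y_i=X_i+Z_i'$, now with $\zeta=k/n$. Consider a curious Alice who sends $U_i$ as prescribed, draws $X_i$ privately, and resamples as under $\bar P$. In her run, $(S,B)$ has the honest law, and each $\cE_j$ has probability at most $\lambda+\eta$. The relative entropy of $\bar P$ with respect to this run is $\frac12\sum_i\E(X_i-U_i)^2=k$. By Pinsker's inequality, $\bar P(\cE_j)\le\lambda+k+\sqrt k$. We still have $v_1=(2+o(1))\zeta$ and $\norm{\fX}^2\le nA+o(n)$, so $\bar P(\imath>\gamma)\to0$ with $\gamma$ as in \eqref{eq:gamma}. Lemma~\ref{lem:conv} uses concealment only against a Bob who follows the protocol. For small $k$, it therefore gives $\log N\le\frac12n\log n+O(n)$. Theorem~\ref{th:gauss} is proved. \qed

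\section{General Memoryless Channels}\label{sec:general}
We now consider a memoryless channel $W$ for which honest and dishonest senders may use any input in $\cX$. We assume that $W$ has \emph{finite Minkowski dimension}. This means that for some $d_0$ and all small $\delta$, there is a $\delta$-net of at most $\delta^{-d_0}$ inputs for the distance $h(W_x,W_{x'})$. The assumption always holds when $\cY$ is finite.

\subsection{The Hull Dimension}
Protocols and capacity are as in Definition~\ref{def:protocol}. The next definition measures how many inputs Alice needs in order to simulate all the others.

\begin{definition}
A finitely supported measure $\mu$ on $\cX$ is a \emph{$\delta$-generator} if for every $u\in\cX$ there is a probability measure $\nu\le\mu$ with $h(W_u,W_\nu)\le\delta$. Let $\Lambda(\delta)$ be the infimum of the total mass of a $\delta$-generator. The \emph{hull dimension} of $W$ is
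\begin{equation}\label{eq:D}
D(W)=\liminf_{\delta\to0}\frac{\log\Lambda(\delta)}{\log(1/\delta)} .
\end{equation}
Let $\mathsf V(\delta)$ be the least size of a set whose counting measure is a $\delta$-generator.
\end{definition}
Thus $\mathsf V(\delta)$ is the least number of output distributions whose convex hull comes within $\delta$ of every $W_u$. The quantity $\Lambda(\delta)\le\mathsf V(\delta)$ is its fractional relaxation.

\subsection{Main Result -- General Channels}
\begin{theorem}\label{th:general}
Let $W$ have finite Minkowski dimension. For every $0<\lambda<\frac14$,
\begin{equation}
\Ccom(W)=\liminf_{n\to\infty}\frac{\log N^*(n,\lambda)}{n\log n}=\frac{D(W)}2 .
\end{equation}
If $\cY$ is finite, then $\Lambda$ may be replaced by $\mathsf V$ in \eqref{eq:D}.
\end{theorem}

\begin{corollary}\label{cor:ex}
Let $\cX=[0,1]$. The following values hold, where $a,b>0$, and the i.i.d.\ fading coefficients $G$ are bounded, independent of the noise, and not almost surely zero.
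\begin{center}
\begin{tabular}{llc}
Channel & Output & $\Ccom$\\\hline
Bernoulli & $Y\sim\mathrm{Bernoulli}(x)$ & $0$\\
Fast fading, gain known to Bob & $(G,\,Gx+Z)$, $Z\sim\mathcal N(0,1)$ & $1/4$\\
Poisson & $Y\sim\mathrm{Poisson}(a+bx)$ & $1/4$\\
Laplace noise & density $\frac12e^{-|y-x|}$ & $1/3$\\
Exponential noise & density $e^{-(y-x)}$ for $y\ge x$ & $1$
\end{tabular}
\end{center}
\end{corollary}
Theorem~\ref{th:general} is proved in Appendix~\ref{app:general}, and Corollary~\ref{cor:ex} in Appendix~\ref{app:ex}.

\begin{remark}
The Bernoulli and Gaussian channels both have DI capacity $\frac12$ \cite{CDBWbern,CDBWgauss}. Their commitment capacities are $0$ and $\frac14$. The DI capacity therefore does not determine the commitment capacity.
\end{remark}

\section{Conclusion}
We have found the growth rate behind the infinite commitment capacity of the Gaussian channel. The optimal number of messages is $n^{n/4}e^{O(n)}$, however much the parties interact. For subexponentially vanishing errors, the optimum is the volume ratio between the input ball and a ball of radius $2(n\kappa/\theta)^{1/4}$, divided by the factor $(1+A)^{n/2}$ that accounts for what Bob learns, up to $e^{o(n)}$. For general channels, the capacity is half the hull dimension.

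We have not determined the linear term at fixed error, or the lower-order terms for general channels. The protocols use random functions, and we make no claim about their computational cost.

\appendices
\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}
Let $N=\lfloor\lambda^3/(24\ell^2\rho\Gamma)\rfloor$. Since $N^*\ge1$, it suffices to construct an $(N,n,\lambda)$ protocol when $N\ge2$. In that case $\rho<1$, because $\Gamma\ge\frac34$. Put
\begin{equation}
J_1=\lceil\rho|\cC|\rceil\le2\rho|\cC|,\qquad J_2=\lceil2\ell^2/\lambda\rceil\le3\ell^2/\lambda .
\end{equation}
The commit phase has four steps, in which all functions are drawn uniformly at random.
\begin{enumerate}
\item Alice draws a uniform $C\in\cC$ and sends $\fu_C$ over the channel.
\item Bob sends $H_1:\cC\to[\![J_1]\!]$, and Alice returns $H_1(C)$.
\item Bob sends $H_2:\cC\to[\![J_2]\!]$, and Alice returns $H_2(C)$.
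\item Alice sends $H_3:\cC\to\mathbb Z_N$ and $m+H_3(C)\bmod N$.
\end{enumerate}
An opening is a pair $(m,c)$. Bob accepts if it agrees with the three announced values and $\fY\in\cD_c$. Soundness follows from (a).

For binding, fix Alice's randomness, and hence her input $\fx$. By (b), the probability that some value of $H_1$ has $\ell$ or more preimages in $\mathcal L(\fx)$ is at most
\begin{equation}
J_1\binom{|\mathcal L(\fx)|}{\ell}J_1^{-\ell}\le\frac{J_1}{\ell!}\le|\cC|\,2^{1-\ell}\le\frac\lambda4 .
\end{equation}
Otherwise, fewer than $\ell$ members of the list match her first answer. The function $H_2$ fails to be injective on them with probability at most $\ell^2/(2J_2)\le\lambda/4$. Accepted openings with different messages must have different $c$. So, outside these two events, one of them has $c\notin\mathcal L(\fx)$. The openings are independent of $\fY$, as Bob's messages are. Hence each opening is both outside the list and accepted with probability at most $\lambda/4$. The total is at most $\lambda$.

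For concealment, fix Bob's randomness. The pair of answers is then a function $\sigma(C,\fY)$ with at most $J_1J_2$ values. Replace $W_{\fu_c}$ by $W'_c$, which discards mass at most $\lambda/4$. The remaining measure of $(C,\fY)$ has a density $p(c,\fy)\le1/|\cC|$ with respect to the product of counting measure and $Q$. For fixed $(\fy,\sigma)$, let $p_c=p(c,\fy)\mathbf 1\{\sigma(c,\fy)=\sigma\}$. Bounding each term by its standard deviation over $H_3$ gives
\begin{equation}
\E\sum_{j\in\mathbb Z_N}\Big|\sum_cp_c\Big(\mathbf 1\{H_3(c)=j\}-\frac1N\Big)\Big|\le\sqrt{N\sum_cp_c^2}\le\sqrt{\frac N{|\cC|}\sum_cp_c}.
\end{equation}
Sum over $\sigma$ and integrate with respect to $Q$. By the Cauchy--Schwarz inequality, the result is at most $\sqrt{NJ_1J_2\Gamma/|\cC|}\le\lambda/2$, which contributes $\lambda/4$ in total variation. Bob's view is therefore within $\lambda/2$ of the view in which $m+H_3(C)$ is replaced by an independent uniform variable. That view does not depend on $m$, and the triangle inequality finishes the proof. \qed

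\section{Proof of Theorem~\ref{th:general}}\label{app:general}
\subsection{Lower Bound (Achievability Proof)}
Fix $0<\beta<\frac14$. Fix also $D'>0$ below the limit inferior in \eqref{eq:D}, taken with $\mathsf V$ in place of $\Lambda$ if $\cY$ is finite. If there is no such $D'$, there is nothing to prove. For large $n$, let
\begin{equation}
\delta=n^{-1/2+\beta},\qquad p=\delta^{D'},
\end{equation}
and let $\cF\subset\cX$ be an $n^{-2}$-net of size polynomial in $n$. We write $w_x$ and $w_\nu$ for densities with respect to $\sum_{x\in\cF}W_x$. We will twice use the Chernoff bound in this form: a sum of independent indicators with mean at most $a$ exceeds $2a$ with probability at most $e^{-a/3}$.

Call $(u,g)$ a \emph{test pair} if $u\in\cF$, $g:\cY\to[-4,4]$ is measurable, and
\begin{equation}\label{eq:pair}
\E_ug=0,\qquad\E_ug^2\le9\delta^2,\qquad\E_xg\le0\ \text{ for all }x\in\cF .
\end{equation}
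Its \emph{cap} is $\cS(g)=\{x\in\cF:\E_xg>-\delta^2\}$. The last condition in \eqref{eq:pair} prevents a cheater from making up a deficit in some positions by a surplus in others. The next lemma supplies test pairs. It adapts to Le Cam's divergence \cite{LeCam} the classical argument that a farthest point is exposed.

\begin{lemma}\label{lem:expose}
Let $\cK$ be a nonempty compact convex set of probability measures on $\cF$. Suppose that some $x\in\cF$ has $h(W_x,W_\nu)\ge\delta$ for all $\nu\in\cK$. Then there is a test pair $(u,g)$ with $\E_\nu g\le-\delta^2$ for all $\nu\in\cK$. In particular, no $\nu\in\cK$ is supported in $\cS(g)$.
\end{lemma}
\begin{proof}
Let $\Upsilon(w,w')=\int(w-w')^2/(w+w')$, which is at least the squared Hellinger distance. Completing the square shows that, for every bounded $f$,
\begin{equation}\label{eq:var}
\Upsilon(w,w')\ge\int w\,(2f-f^2)-\int w'(2f+f^2),
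\end{equation}
with equality at $f=(w-w')/(w+w')$.

Let $u\in\cF$ maximize $\min_{\nu\in\cK}\Upsilon(w_u,w_\nu)$. Denote the maximum by $d\ge\delta^2$, and let $\nu^*$ be a minimizer for $u$. Put $f=(w_u-w_{\nu^*})/(w_u+w_{\nu^*})$, with $f=-1$ where the denominator vanishes, and let $a=\E_{\nu^*}(2f+f^2)$. Then $\E_u(2f-f^2)=a+d$.

Move from $\nu^*$ toward some $\nu\in\cK$. The integrand of $\Upsilon$ is $3$-Lipschitz in its second argument, and its one-sided derivative at $\nu^*$ is $-(2f+f^2)(w_\nu-w_{\nu^*})$. Dominated convergence and the minimality of $\nu^*$ give
\begin{equation}\label{eq:opt}
\E_\nu(2f+f^2)\le a\qquad\text{for all }\nu\in\cK .
\end{equation}
Let $g_0=2f-f^2-(a+d)$. Then $\E_ug_0=0$, $|g_0|\le4$, and $\E_ug_0^2\le9\E_uf^2\le9d$. By \eqref{eq:opt}, $\E_\nu g_0\le-d$ on $\cK$. Finally, for every $x\in\cF$, the maximality of $u$ together with \eqref{eq:var} and \eqref{eq:opt} gives
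\begin{equation}
d\ge\min_{\nu\in\cK}\Upsilon(w_x,w_\nu)\ge\E_x(2f-f^2)-a ,
\end{equation}
that is, $\E_xg_0\le0$. The function $g=(\delta^2/d)\,g_0$ has all the required properties.
\end{proof}

\subsubsection*{Codebook construction}
We claim that for every probability measure $\mu_0$ on $\cF$, some test pair has $\mu_0(\cS(g))\le p$.

Suppose first that $\cY$ is infinite. Let $\cK$ be the set of probability measures $\nu\le\mu_0/p$. Since $1/p<\Lambda(2\delta)$ for large $n$, some input is farther than $2\delta$ from every $W_\nu$ with $\nu\in\cK$. Its nearest point in $\cF$ is farther than $\delta$, so Lemma~\ref{lem:expose} applies. If the resulting cap had measure above $p$, then $\mu_0$ conditioned on it would belong to $\cK$, which is impossible.

If $\cY$ is finite, we use the link between polytope approximation and hitting sets \cite{Clarkson}. The $\epsilon$-net theorem \cite{HW} states that, for a finitely supported probability measure on $\mathbb R^{|\cY|}$, some $O(p^{-1}\log(1/p))$ points of its support meet every open half-space of measure above $p$. The implied constant depends only on $|\cY|$. Apply this to the points $W_x$ weighted by $\mu_0$, and let $\cF_0\subset\cF$ be the resulting set. For large $n$, $|\cF_0|<\mathsf V(2\delta)$. As before, Lemma~\ref{lem:expose} applies, now with $\cK$ the set of all probability measures on $\cF_0$. The cap is cut out by an open half-space and misses $\cF_0$, so its measure is at most $p$. This proves the claim.

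There are only finitely many distinct caps. By the minimax theorem, there is a finitely supported distribution on test pairs under which each $x\in\cF$ lies in the cap with probability at most $p$. Draw $L=\lceil3p^{-1}\log(2|\cF|)\rceil$ independent pairs from it. By the Chernoff and union bounds, there is an outcome $(u_j,g_j)_{j\in[\![L]\!]}$ such that
\begin{equation}\label{eq:caps}
|\{j:x\in\cS(g_j)\}|\le2pL\qquad\text{for all }x\in\cF .
\end{equation}
For large $n$, $\log L\le D'\log n$. Let $\cC=[\![L]\!]^n$.

\subsubsection*{Encoding}
The codeword of $c=(c_1,\dots,c_n)$ is $\fu_c=(u_{c_1},\dots,u_{c_n})$.

\subsubsection*{Decoding}
With $\epsilon=\beta/72$ and $\tau=\epsilon\beta n\delta^2/2\to\infty$, let
\begin{equation}
\Psi_c(\fy)=\prod_i\big(1+\epsilon g_{c_i}(y_i)\big),\qquad\cD_c=\{\fy:\Psi_c(\fy)\ge e^{-\tau}\}.
\end{equation}

\subsubsection*{Error Analysis}
We check the conditions of Lemma~\ref{lem:hash} for fixed $\lambda$ and large $n$. For $z\ge-\frac12$ we have $1/(1+z)\le1-z+2z^2$. By \eqref{eq:pair}, the mean of $1/\Psi_c$ under $W_{\fu_c}$ is at most $e^{18\epsilon^2n\delta^2}=e^{\tau/2}$. Markov's inequality bounds the rejection probability by $e^{-\tau/2}$, which gives (a).

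For (b), replace each letter of $\fx$ by a nearest point $\tilde x_i\in\cF$. This changes the output law by at most $1/n$ in total variation. Suppose that $\tilde x_i\notin\cS(g_{c_i})$ in at least $\beta n$ positions. By \eqref{eq:pair}, the mean of $\Psi_c$ under $W_{\tilde\fx}$ is at most $e^{-\epsilon\beta n\delta^2}=e^{-2\tau}$. Hence $W_{\fx}(\cD_c)\le e^{-\tau}+1/n\le\lambda/4$. By \eqref{eq:caps}, the fraction of the remaining $c$ is at most
\begin{equation}
\rho=2^n(2p)^{(1-\beta)n},
\end{equation}
and $\rho\ge1/|\cC|$ because $2pL\ge1$.

For (c), fix a finite $\beta$-net $\cF_1$ that does not depend on $n$, and let $Q_1=\sum_{x\in\cF_1}W_x$. By taking the minimum of $W_{u_j}$ and the law of its nearest net point, write $W_{u_j}=W_j^{(1)}+W_j^{(2)}$, where $W_j^{(1)}\le Q_1$ and $W_j^{(2)}$ is a measure of mass at most $\beta$. Put $Q_2=\sum_jW^{(2)}_j$. Expand the product $W_{\fu_c}$, and let $W'_c$ consist of the terms with at most $2\beta n$ factors of the second kind. By the Chernoff bound, the discarded mass is at most $e^{-\beta n/3}$. The measure $W'_c$ is dominated by the sum $Q$ of all $n$-fold products of $Q_1$ and $Q_2$ with at most $2\beta n$ factors $Q_2$. Thus (c) holds with $\Gamma=(2|\cF_1|)^nL^{2\beta n}$.

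Lemma~\ref{lem:hash} now gives
\begin{equation}
\liminf_{n\to\infty}\frac{\log N^*(n,\lambda)}{n\log n}\ge(1-\beta)\Big(\frac12-\beta\Big)D'-2\beta D' .
\end{equation}
Letting $\beta\to0$ and increasing $D'$ to its limit proves the lower bound.

\subsection{Upper Bound (Converse Proof)}
Let $\eta=(1-4\lambda)/10$ and $\delta=\eta/\sqrt n$. Take a $\delta$-generator $\mu$ of mass at most $2\Lambda(\delta)$. The probability measures $\nu\le\mu$ form a compact set, so finitely many of their mixtures $W_\nu$ are $\delta$-dense among all of them. Let $\nu_u$ be the first member of this finite family with $h(W_u,W_{\nu_u})\le2\delta$. This choice is measurable in $u$.

We use Lemma~\ref{lem:conv} with $K(\cdot|u)=\nu_u$ and $\bar W=W$. Here $\bar P$ is itself the law of an attack, so $\bar P(\cE_2)\le\lambda$. Given $(S,R_B)$ and the past outputs, the laws of $Y_i$ under $P$ and $\bar P$ have Hellinger affinity $1-h^2/2\ge1-2\delta^2$. Integrating over $Y_n,\dots,Y_1$ in turn, the two laws of $(S,B)$ have affinity at least $(1-2\delta^2)^n\ge1-2\eta^2$. They are therefore within $2\eta$ in total variation.

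With densities taken with respect to $W_\mu$, let $q(x|y)=\mu(x)w_x(y)$. Then
\begin{equation}
\frac{\bar K(x|u,y)}{q(x|y)}=\frac{\nu_u(x)}{\mu(x)\,w_{\nu_u}(y)}\le\frac1{w_{\nu_u}(y)} .
\end{equation}
The mean of the right side under $W_{\nu_u}$ is at most the mass of $\mu$. By successive conditioning, the mean of $e^{\imath}$ under $\bar P$ is at most $(2\Lambda(\delta))^n$. So $\bar P(\imath>\gamma)\le\eta$ for $e^\gamma=(2\Lambda(\delta))^n/\eta$.

If $N\ge e^\gamma/\eta^2$, then \eqref{eq:oneshot} gives
\begin{equation}
1-\eta\le2(\lambda+2\eta)+\lambda+(\lambda+3\eta)+\eta=1-2\eta ,
\end{equation}
a contradiction. Consequently,
\begin{equation}
N^*(n,\lambda)\le\eta^{-3}\big(2\Lambda(\eta/\sqrt n)\big)^n .
\end{equation}
The function $\Lambda$ is monotone, and consecutive terms of the sequence $\eta/\sqrt n$ have ratio tending to one. Hence the limit inferior in \eqref{eq:D} may be taken along this sequence, and the upper bound $D(W)/2$ follows. For finite $\cY$, the lower bound was proved with $\mathsf V\ge\Lambda$, so the two exponents coincide. \qed

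\section{Proof of Corollary~\ref{cor:ex}}\label{app:ex}
In all five cases $d_{TV}(W_x,W_{x'})=O(|x-x'|)$, so the Minkowski dimension is finite. For the Bernoulli channel, $\mathsf V(\delta)\le2$. For the others we show that $D(W)=1/s$, where $s=2$ for the fading and Poisson channels, $s=\frac32$ for Laplace noise, and $s=\frac12$ for exponential noise.

For the upper bound, it suffices to show that a grid of mesh $\Delta$ is an $O(\Delta^s)$-generator. For exponential noise, the nearest grid point gives $h^2=O(\Delta)$. In the other cases, let $\nu$ be the distribution on the two neighboring grid points with mean $u$, and use $h^2\le\int(w_u-w_\nu)^2/w_u$. For the fading and Poisson channels,
\begin{equation}
|w_u-w_\nu|\le\Delta^2\sup_x|\partial_x^2w_x|\qquad\text{and}\qquad\int\frac{\sup_x|\partial_x^2w_x|^2}{\inf_xw_x}<\infty .
\end{equation}
The integral is finite because its integrand is at most $w_0\,e^{O(1+|y|)}$. Thus $h^2=O(\Delta^4)$. For Laplace noise, $|w_u-w_\nu|/w_u$ is $O(\Delta^2)$ for $y$ outside the grid cell and $O(\Delta)$ inside it. Thus $h^2=O(\Delta^3)$.

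For the lower bound, suppose that for each $u$ there is a function $g$ with
\begin{equation}\label{eq:witness}
\E_ug=0,\qquad\E_xg\ge\mathbf 1\{|x-u|\ge\Delta\},\qquad\E_xg^2\le\Sigma^2\qquad\text{for all }x .
\end{equation}
If $h(W_u,W_\nu)\le1/(4\Sigma)$, then the Cauchy--Schwarz inequality gives
\begin{equation}
\nu\{x:|x-u|\ge\Delta\}\le\E_\nu g-\E_ug\le2\Sigma\,h(W_u,W_\nu)\le\tfrac12 .
\end{equation}
Every $1/(4\Sigma)$-generator therefore has mass at least $\frac12$ on each interval $(u-\Delta,u+\Delta)$, and $\Lambda(1/(4\Sigma))\ge1/(4\Delta)$.

It remains to satisfy \eqref{eq:witness} with $\Sigma=O(\Delta^{-s})$. For the fading and Poisson channels take, respectively,
\begin{equation}
g=\frac{(y-Gu)^2-1}{\Delta^2\,\E G^2}\qquad\text{and}\qquad g=\frac{(y-a-bu)^2-y}{b^2\Delta^2}.
\end{equation}
Both have $\E_xg=(x-u)^2/\Delta^2$ and $\E_xg^2=O(\Delta^{-4})$. For the last two channels, let $\psi(y)=\psi_0((y-u)/\Delta)$, where $\psi_0:\mathbb R\to[0,1]$ is smooth, vanishes outside $(-1,1)$, and has $\psi_0(0)=1$. Take $g=1-\psi+\psi''$ for Laplace noise and $g=1-\psi+\psi'$ for exponential noise. Integration by parts gives $\E_xg=1-\psi(x)$ in both cases. The densities are bounded, so $\E_xg^2$ is $O(\Delta^{-3})$ and $O(\Delta^{-1})$, respectively. \qed

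\end{document}
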